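\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On Siegel modular forms of $p$-power level as $p$-adic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\"ocherer and Nagaoka that Siegel
modular forms for $\Gamma_0(p^m)$ are $p$-adic limits of forms of level one.
A single trace treats all $m$, all primes $p$ and the vector-valued case.
Their theorem on derivatives then follows from a bracket of first order.
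\end{abstract}

\maketitle

\section{Introduction}

Serre proved that elliptic modular forms for $\Gamma_0(p)$, and more generally
for $\Gamma_0(p^m)$, are $p$-adic modular forms \cite{Se1,Se2}. For level $p$
he multiplies by a high power of a form which is congruent to $1$ mod $p$ at
infinity and to $0$ at the other cusp, and then takes the trace to level one.

B\"ocherer and Nagaoka \cite[Theorems 3.4 and 3.11]{BN} extended the result to
Siegel modular forms, for odd $p$. They treat scalar-valued forms of level
$p^m$ and vector-valued forms of level $p$. The auxiliary forms known from
\cite{BN1,BN2} were not divisible enough at the other cusps for Serre's
argument. They therefore exchange the cusps, compute the trace from the Bruhat
decomposition, and appeal to the bijectivity of $U(p)$. Higher levels are
reached by two inductions based on $f\mapsto f^p\mid U(p)$, a step confined to
scalar-valued forms.

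In the first part of this paper we show that the form which Serre's argument
requires does exist, in every degree and for every level $p^m$. Let
$E\equiv1\pmod p$ have level one. The required form is the product of the
conjugates of $E(p^mZ)$ other than $E(p^mZ)$ itself, each scaled to have
constant term $1$. One trace then proves the theorem. No Hecke operator,
explicit system of cosets or induction on the level occurs. The proof includes
two cases not covered in \cite{BN}, namely $p=2$ and vector-valued forms of
level $p^m$ with $m\geq2$.

Beyond the basic theory we quote two results, the transformation law of theta
series and Shimura's integrality theorem for scalar-valued forms. Both also
underlie \cite{BN}. For vector-valued forms, integrality is obtained in
\cite{BN} from the solution of the basis problem; we reduce it to the scalar
case instead. Other approaches to the arithmetic of vector-valued forms are
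B\"ocherer's \cite{Bo}, by the doubling method, and the geometric theory of
Ichikawa \cite{Ic}.

The second part concerns theta operators. In \cite[Section 4]{BN} these are
handled by Rankin--Cohen brackets of higher order and nearly holomorphic
functions. Since we have vector-valued forms of every level $p^m$ at our
disposal, we can differentiate once and iterate.

\section{Preliminary}

\subsection{Siegel modular forms}
Let $\mathbb H_n$ be the Siegel upper half space and $\Gamma^n=Sp_n(\Z)$. We
write $M=\binom{A\,B}{C\,D}$ for elements of $\Gamma^n$. The subgroups
$\Gamma^n(N)$ and $\Gamma^n_0(N)$ are defined by $M\equiv1_{2n}$ and by
$C\equiv0$ mod $N$ respectively. Throughout, $\rho$ is a polynomial
representation of $GL_n(\C)$ on a space $V_\rho$ of column vectors, given by
polynomials with rational coefficients. Put
\[
(f\mid_{\rho,k}M)(Z)=\det(CZ+D)^{-k}\rho(CZ+D)^{-1}f(M\langle Z\rangle).
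\]
For a congruence subgroup $\Gamma$, the space $M_n^k(\Gamma,\rho)$ consists of
the holomorphic $f:\mathbb H_n\to V_\rho$ fixed by $\Gamma$, with the usual
cusp condition if $n=1$. We omit $\rho$ when it is trivial, add $\chi$ for a
nebentypus $\chi(\det D)$, and write $f\mid M$ when the weight is clear.

Let $\Lambda_n$ be the lattice of half-integral symmetric matrices. A form for
$\Gamma^n(N)$ has an expansion
\[
f=\sum_{0\leq T\in N^{-1}\Lambda_n}a_f(T)\q^T,\qquad
\q^T=\exp(2\pi\sqrt{-1}\tr(TZ)).
\]
By the \emph{coefficients} of $f$ we mean the coordinates of the vectors
$a_f(T)$. The forms with coefficients in a ring $R$ make up
$M_n^k(\Gamma,\rho)(R)$.

\begin{thm}[Shimura \cite{Sh1}; see also {\cite[Chapter V]{FC}}]\label{th:Sh}
For all $k$ and $N\geq1$, the space $M_n^k(\Gamma^n(N))$ of scalar-valued forms
is spanned over $\C$ by forms with coefficients in $\Z$.
\end{thm}

\subsection{$p$-adic modular forms}
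Let $p$ be any prime. A sequence of formal Fourier series over $\Q_p$ is said
to converge if the coefficients converge $p$-adically, uniformly in $T$.

\begin{defin}
A \emph{$p$-adic modular form of type $\rho$} is the limit of a convergent
sequence of forms $F_r\in M_n^{k_r}(\Gamma^n,\rho)(\Q)$.
\end{defin}

This is the definition of \cite{BN}. A limit of $p$-adic modular forms of type
$\rho$ is clearly again one.

\subsection{Theta series}\label{sec:theta}
Let $L$ be a positive definite even lattice of rank $2\kappa$ and level $N$,
with dual $L^*$. For $x=(x_1,\dots,x_n)\in(L^*)^n$ put
$T(x)=\frac12\big((x_i,x_j)\big)_{i,j}$. The classical transformation law
(see \cite{An,Fr}) gives
\[
\theta_L:=\sum_{x\in L^n}\q^{T(x)}\in M_n^\kappa(\Gamma_0^n(N),\chi_L),\qquad
\chi_L=\Big(\frac{(-1)^\kappa\det L}{*}\Big),
\]
and, for $y\in(L^*)^n$ and $u\in L\otimes\Q$,
\begin{equation}\label{eq:theta}
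\sum_{x\in y+L^n}\big((u,x_1),\dots,(u,x_n)\big)^t\,\q^{T(x)}
\in M_n^\kappa(\Gamma^n(N),\mathrm{st}),
\end{equation}
where $\mathrm{st}$ is the standard representation of $GL_n$.

\section{Modular forms of level $p^m$}

\subsection{A form which separates infinity from the other cusps}
The first lemma is known. The idea of using a lattice automorphism of order
$p$ is taken from \cite{BN1}. As we do not need the smallest weight, a standard
gluing construction suffices.

\begin{lem}\label{lem:E}
For some even $w>0$ there is $E\in M_n^w(\Gamma^n)(\Z)$ with constant term $1$
and $E\equiv1\pmod p$.
\end{lem}

\begin{proof}
Suppose that an even lattice $L$ has an automorphism of order $p$ fixing no
nonzero vector. Its orbits on $L^n\setminus\{0\}$ have length $p$, and $T(x)$
is constant on each of them. Hence $\theta_L\equiv1\pmod p$, and it is enough
to find such an $L$ which is unimodular.

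For $p=2$ take the root lattice $E_8$ with the automorphism $-1$. For odd $p$
start from $A_{p-1}=\{x\in\Z^p\mid\sum x_i=0\}$, which is even of determinant
$p$. The cyclic shift $\varphi$ of the coordinates fixes no nonzero vector of
$A_{p-1}\otimes\Q$. The dual vector $g=(1,0,\dots,0)-\frac1p(1,\dots,1)$ has
order $p$ modulo $A_{p-1}$, and
\[
(g,g)=(p-1)/p,\qquad \varphi g-g\in A_{p-1}.
\]
Choose integers $a,b$ with $p\mid 1+a^2+b^2$ and put
\[
L=A_{p-1}^4+\Z\,(g,0,ag,bg)+\Z\,(0,g,-bg,ag).
\]
The two added vectors are orthogonal and have even norm, so $L$ is even. It
contains $A_{p-1}^4$ with index $p^2$, so it is unimodular. Finally it is
stable under the diagonal action of $\varphi$.
\end{proof}

Fix $m\geq1$ and put $N=p^m$, $\mathcal O=\Z[\exp(2\pi\sqrt{-1}/N)]$. Let
$M_0=1_{2n},M_1,\dots,M_t$ be any representatives of
$\Gamma_0^n(N)\backslash\Gamma^n$.

\begin{prop}\label{prop:K}
There is $\mathcal K\in M_n^{tw}(\Gamma_0^n(N))$ such that all
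$\mathcal K\mid M_i$ have coefficients in $\mathcal O$ and
\[
\mathcal K\equiv1,\qquad \mathcal K\mid M_i\equiv0\pmod{p\mathcal O}
\qquad(1\leq i\leq t).
\]
\end{prop}

\begin{proof}
Put $G(Z)=E(NZ)\in M_n^w(\Gamma_0^n(N))$, and let
$M=\binom{A\,B}{C\,D}\in\Gamma^n$. Since $\Gamma^n$ is transitive on the
Lagrangian subspaces of $\Q^{2n}$, we can write
\[
\begin{pmatrix}NA&NB\\C&D\end{pmatrix}
=M'\begin{pmatrix}A_1&B_1\\0&D_1\end{pmatrix},\qquad M'\in\Gamma^n,
\]
with integral blocks satisfying $A_1^tD_1=N1_n$. The invariance of $E$ under
$M'$ gives
\[
(G\mid M)(Z)=\det(D_1)^{-w}\,E\big(N^{-1}(A_1ZA_1^t+B_1A_1^t)\big).
\]
The substitution in $E$ reindexes the Fourier coefficients and multiplies them
by $N$-th roots of unity, leaving the constant term unchanged. The number
$|\det D_1|$ divides $N^n$. If it equals $1$, then $N$ divides $A_1$, hence
also $C$, so that $M\in\Gamma_0^n(N)$. Therefore
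\[
G\mid M_i=c_i^{-1}G_i,\qquad G_i\equiv1\pmod{p\mathcal O},
\]
where $G_0=G$, and $c_1,\dots,c_t$ are integers divisible by $p$.

Now set
\[
\mathcal K:=G_1G_2\cdots G_t .
\]
The product $G\mathcal K$ is a constant multiple of $\prod_{i=0}^tG\mid M_i$,
so it has level one. Hence $\mathcal K$ is modular for $\Gamma_0^n(N)$, and
\[
\mathcal K\mid M_i=\frac{G\mathcal K}{G\mid M_i}
=c_i\prod_{\substack{0\leq j\leq t\\ j\neq i}}G_j .\qedhere
\]
\end{proof}

\subsection{Modular forms of level $p^m$ are $p$-adic}
For a $\Q$-linear map $\lambda:\C\to\Q$, let $f^\lambda$ be the formal series
obtained by applying $\lambda$ to the coefficients of $f$.

\begin{prop}\label{prop:rat}
{\rm a)} The coefficients of any $f\in M_n^k(\Gamma^n(N),\rho)$ generate a
finitely generated additive subgroup of $\C$.

{\rm b)} If $f\in M_n^k(\Gamma^n,\rho)$, then
$f^\lambda\in M_n^k(\Gamma^n,\rho)(\Q)$.
\end{prop}

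For scalar-valued forms this is immediate from Theorem \ref{th:Sh}: if
$f=\sum b_jf_j$ with $b_j\in\C$ and integral $f_j$, then
$f^\lambda=\sum\lambda(b_j)f_j$. In that case both statements hold for every
principal congruence subgroup. The vector-valued case is deduced from this in
Subsection \ref{sec:vec}.

\begin{thm}\label{th:main}
For every prime $p$ and every $m\geq1$, each
$f\in M_n^k(\Gamma_0^n(p^m),\rho)(\Q)$ is a $p$-adic modular form of type
$\rho$.
\end{thm}

\begin{proof}
For $r\geq0$ the trace
\[
F_r:=\sum_{i=0}^t(f\mathcal K^{p^r})\mid M_i
\]
belongs to $M_n^{k+twp^r}(\Gamma^n,\rho)$, and
\[
F_r-f=f\cdot(\mathcal K^{p^r}-1)
+\sum_{i=1}^t(f\mid M_i)\cdot(\mathcal K\mid M_i)^{p^r}.
\]
By Proposition \ref{prop:K}, the series $\mathcal K^{p^r}-1$ and
$(\mathcal K\mid M_i)^{p^r}$, $i\geq1$, have coefficients in
$p^{r+1}\mathcal O$. So $F_r-f$ has coefficients in $p^{r+1}W$, where
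$W\subset\C$ is the $\mathcal O$-module generated by the coefficients of
$f\mid M_0,\dots,f\mid M_t$. These are forms for $\Gamma^n(N)$, so $W$ is a
finitely generated group by Proposition \ref{prop:rat} a).

Choose $\lambda$ with $\lambda(1)=1$. Then $\lambda(W)\subset c^{-1}\Z$ for
some integer $c\geq1$, and $F_r^\lambda-f=(F_r-f)^\lambda$ has coefficients in
$p^{r+1}c^{-1}\Z$. Thus $F_r^\lambda\to f$. By Proposition \ref{prop:rat} b),
the $F_r^\lambda$ are rational forms of level one.
\end{proof}

\begin{cor}
For odd $p$, the same holds for forms with the quadratic nebentypus $\chi_p$ of
conductor $p$.
\end{cor}

\begin{proof}
The series $\theta=\theta_{A_{p-1}}$ has level $p$ and character $\chi_p$, and
$\theta\equiv1\pmod p$ by the proof of Lemma \ref{lem:E}. Theorem
\ref{th:main} applies to the forms $f\theta^{p^r}$. They converge to $f$,
because $f$ has bounded denominators by Proposition \ref{prop:rat} a).
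\end{proof}

\begin{rem}
Our $w$ is $2(p-1)$ for odd $p$ and $4$ for $p=2$. The weights $k+twp^r$
therefore tend to $k$ in $\Z/(p-1)\Z\times\Z_p$. We make no attempt to keep
them small.
\end{rem}

\begin{rem}
The form $\mathcal K$ has a classical relative. For $n=m=1$, the same product
formed with $\Delta$ in place of $E$ is a constant multiple of
$\Delta(z)\big(\eta(z)^p/\eta(pz)\big)^{24}$.
\end{rem}

\subsection{Rationality for vector-valued forms}\label{sec:vec}
We pass to scalar-valued forms by means of a square matrix of theta series, a
device which goes back to Shimura \cite{Sh2}.

\begin{proof}[Proof of Proposition \ref{prop:rat} for general $\rho$]
The decomposition of $\rho$ into homogeneous parts is defined over $\Q$, so we
may assume that $\rho$ is homogeneous of degree $d$. If $n=1$, the components
of $f$ are then scalar-valued forms. Let $n\geq2$. We compute in the ring of
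formal series $\sum a(T)\q^T$, indexed by rational symmetric $T$ with bounded
denominators, which have only finitely many terms with $\tr T$ below any given
bound.

Fix roots $u,v\in E_8$ with $(u,v)=1$. For odd $\ell\geq3$ let $Q_\ell$ be the
$n\times n$ matrix whose $j$-th column is the series \eqref{eq:theta} for
$L=\ell E_8$ and $y=(0,\dots,v,\dots,0)$, with $v$ in the $j$-th place. Its
coefficients are integers, and
\[
Q_\ell(M\langle Z\rangle)=\det(CZ+D)^4(CZ+D)\,Q_\ell(Z)
\qquad(M\in\Gamma^n(\ell^2)).
\]
The terms $x=y$ have $\tr T(x)=1$ and contribute the diagonal matrix with
entries $\exp(2\pi\sqrt{-1}z_{jj})$. All other terms have
$\tr T(x)\geq(\ell-1)^2$. In particular $Q_\ell(Z)$ tends to that diagonal
matrix as $\ell\to\infty$. Hence $\delta_\ell:=(\det Q_\ell)^d$ has two
properties.
\begin{itemize}
\item[(i)] It is $\q^{d1_n}(1+\text{terms of positive trace})$, so it has a
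formal inverse with integer coefficients.
\item[(ii)] For each $Z\in\mathbb H_n$ we have $\delta_\ell(Z)\neq0$ when
$\ell$ is large.
\end{itemize}
Let $Q_\ell^*$ be the adjugate matrix and put $g_\ell=\rho(Q_\ell^*)f$. If $f$
is modular for $\Gamma^n(N)$, where now $N=1$ is allowed, the components of
$g_\ell$ are scalar-valued forms of weight $k+(4n-3)d$ for
$\Gamma^n(N\ell^2)$. Moreover
\begin{equation}\label{eq:red}
\delta_\ell f=\rho(Q_\ell)\,g_\ell .
\end{equation}
The coefficients of $\delta_\ell^{-1}\rho(Q_\ell)$ are rational with bounded
denominators by (i). So a) follows from the scalar case.

For b), apply $\lambda$ to \eqref{eq:red} to get the formal identity
$\delta_\ell f^\lambda=\rho(Q_\ell)g_\ell^\lambda$. By the scalar case,
$g_\ell^\lambda$ is a vector of modular forms for $\Gamma^n(\ell^2)$. Thus
$h=\rho(Q_\ell)g_\ell^\lambda/\delta_\ell$ is a meromorphic function with
$h\mid_{\rho,k}M=h$ for $M\in\Gamma^n(\ell^2)$. Cross-multiplying the formal
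identities for two values of $\ell$ shows that $h$ is independent of $\ell$.
Hence $h$ is holomorphic by (ii), and invariant under
$\Gamma^n(9)\Gamma^n(25)=\Gamma^n$. By the Koecher principle its Fourier
expansion lies in our ring, and by (i) this expansion is $f^\lambda$.
\end{proof}

\section{Theta operators}

\subsection{The first derivative}
Let $\tau(A)T=ATA^t$ be the representation of $GL_n$ on $Sym_n(\C)$, and put
\[
\nabla f=\sum_T a_f(T)\otimes T\;\q^T .
\]
We regard $a\otimes T$ as the linear map $S\mapsto\tr(TS)\,a$ on $Sym_n(\C)$.
Then $\nabla f[S]$ is $\varepsilon=(2\pi\sqrt{-1})^{-1}$ times the derivative
of $f$ in the direction $S$. Write $\rho_k=\rho\otimes\det^k$, and let
$\dot\rho_k$ be its differential at $1_n$. The following lemma is the familiar
Rankin--Cohen bracket of first order, with one vector-valued argument.

\begin{lem}\label{lem:RC}
Let $f\in M_n^k(\Gamma,\rho)$ and $0\neq G\in M_n^l(\Gamma)$ with $l>0$. Then
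\[
\{f,G\}[S]:=G\cdot\nabla f[S]-\dot\rho_k\big(l^{-1}(\nabla G)S\big)f
\]
defines an element of $M_n^{k+l}(\Gamma,\rho\otimes\tau)$. Here $(\nabla G)S$
is a product of matrices.
\end{lem}

\begin{proof}
For $n=1$ this is the classical bracket on each homogeneous part of $\rho$. So
only the transformation law has to be checked. Let $M\in\Gamma$ and $J=CZ+D$.
The action of type $\rho\otimes\tau$ and weight $k$ reads
\[
(\phi\mid M)(Z)[S]=\rho_k(J)^{-1}\phi(M\langle Z\rangle)[J^{-t}SJ^{-1}],
\]
and $J^{-t}SJ^{-1}$ is the derivative of $M\langle Z\rangle$ in the direction
$S$. Differentiating $f(M\langle Z\rangle)=\rho_k(J)f(Z)$, we find
\[
(\nabla f\mid M)[S]=\nabla f[S]+\varepsilon\,\dot\rho_k(J^{-1}CS)f .
\]
As $J^{-1}C$ is symmetric, the same formula for $G$ says that
$X=\nabla G/(lG)$ satisfies
\[
J^{-1}X(M\langle Z\rangle)J^{-t}=X(Z)+\varepsilon J^{-1}C .
\]
For $\psi[S]=\dot\rho_k(XS)f$ it follows that
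\[
(\psi\mid M)[S]=\dot\rho_k\big(J^{-1}X(M\langle Z\rangle)J^{-t}S\big)f
=\psi[S]+\varepsilon\,\dot\rho_k(J^{-1}CS)f .
\]
So $\nabla f-\psi=\{f,G\}/G$ is invariant.
\end{proof}

To make the second term of the bracket small we replace $Z$ by $p^sZ$ in $G$,
as is done in \cite[Theorem 4.1]{BN}.

\begin{prop}\label{prop:nabla}
If $f$ is a $p$-adic modular form of type $\rho$, then $\nabla f$ is a $p$-adic
modular form of type $\rho\otimes\tau$.
\end{prop}

\begin{proof}
Since $\nabla$ preserves convergence, we may assume that
$f\in M_n^k(\Gamma^n,\rho)(\Q)$; then $f$ has bounded denominators. The form
$H_s(Z)=E(p^sZ)^{p^s}$ has weight $l=wp^s$ for $\Gamma^n_0(p^s)$. As
$s\to\infty$,
\[
H_s\to1,\qquad
l^{-1}\nabla H_s=\frac{p^s}{w}\,E(p^sZ)^{p^s-1}(\nabla E)(p^sZ)\to0 .
\]
Hence $\{f,H_s\}\to\nabla f$. Each $\{f,H_s\}$ has rational coefficients, and
is a $p$-adic modular form by Lemma \ref{lem:RC} and Theorem \ref{th:main}.
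\end{proof}

\subsection{General theta operators}
Let $\sigma$ be a second polynomial representation defined over $\Q$. Let
$P:Sym_n(\C)\to V_\sigma$ be a homogeneous polynomial map with rational
coefficients such that
\[
P(ATA^t)=\sigma(A)P(T)\qquad(A\in GL_n(\C)),
\]
and put $\varTheta_Pf=\sum_Ta_f(T)\otimes P(T)\,\q^T$.

\begin{thm}\label{th:theta}
If $f$ is a $p$-adic modular form of type $\rho$, for instance if
$f\in M_n^k(\Gamma_0^n(p^m),\rho)(\Q)$, then $\varTheta_Pf$ is a $p$-adic
modular form of type $\rho\otimes\sigma$.
\end{thm}

\begin{proof}
Let $d=\deg P$. There is a unique symmetric linear map
$\beta:Sym_n(\C)^{\otimes d}\to V_\sigma$ with $\beta(T^{\otimes d})=P(T)$. It
is defined over $\Q$, and by uniqueness it intertwines $\tau^{\otimes d}$ with
$\sigma$. So $1\otimes\beta$ carries rational modular forms of type
$\rho\otimes\tau^{\otimes d}$ to rational modular forms of type
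$\rho\otimes\sigma$, and it preserves convergence. Since
$\varTheta_Pf=(1\otimes\beta)\nabla^df$, the claim follows from Proposition
\ref{prop:nabla}.
\end{proof}

\begin{rem}
The theta operators which \cite{BN} attaches to Rankin--Cohen brackets are all
of the form $\varTheta_P$, by the covariance of the brackets under
$GL_n\subset Sp_n$ (cf.\ \cite[Subsection 4.3]{BN}). Thus Theorem
\ref{th:theta} contains Theorems 4.5 and 4.8 of that paper. The basic examples
take for $P(T)$ the matrix of $r$-minors of $T$. For $r=n$ one obtains the
scalar operator $\varTheta f=\sum\det(T)a_f(T)\q^T$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{An} A. N. Andrianov, \emph{Quadratic Forms and Hecke Operators},
Grundlehren Math. Wiss. 286, Springer, 1987.

\bibitem{Bo} S. B\"ocherer, \emph{Arithmetic properties of vector-valued Siegel
modular forms}, RIMS K\^oky\^uroku 2100 (2019), 214--221.

\bibitem{BN1} S. B\"ocherer and S. Nagaoka, \emph{On mod $p$ properties of
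Siegel modular forms}, Math. Ann. 338 (2007), 421--433.

\bibitem{BN2} S. B\"ocherer and S. Nagaoka, \emph{On Siegel modular forms of
level $p$ and their properties mod $p$}, Manuscripta Math. 132 (2010),
501--515.

\bibitem{BN} S. B\"ocherer and S. Nagaoka, \emph{On $p$-adic properties of
Siegel modular forms}, arXiv:1305.0604 (2013).

\bibitem{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of Abelian
Varieties}, Springer, 1990.

\bibitem{Fr} E. Freitag, \emph{Singular Modular Forms and Theta Relations},
Lecture Notes in Math. 1487, Springer, 1991.

\bibitem{Ic} T. Ichikawa, \emph{Vector-valued $p$-adic Siegel modular forms},
J. Reine Angew. Math. 690 (2014), 35--49.

\bibitem{Se1} J.-P. Serre, \emph{Formes modulaires et fonctions z\^eta
$p$-adiques}, in: Modular Functions of One Variable III, Lecture Notes in Math.
350, Springer, 1973, 191--268.

\bibitem{Se2} J.-P. Serre, \emph{Divisibilit\'e de certaines fonctions
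arithm\'etiques}, Enseign. Math. 22 (1976), 227--260.

\bibitem{Sh1} G. Shimura, \emph{On the Fourier coefficients of modular forms of
several variables}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1975),
261--268.

\bibitem{Sh2} G. Shimura, \emph{On the derivatives of theta functions and
modular forms}, Duke Math. J. 44 (1977), 365--387.

\end{thebibliography}

\end{document}
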